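\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{hyp}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tr}{\operatorname{tr}}
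\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\title{Convergence rate for random walk approximations of\\ fully coupled mean field FBSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider mean field forward-backward SDEs in arbitrary dimension in which the drift, the generator and the diffusion coefficient all depend on $(X,Y,Z)$ and on the law of this triple. The coefficients are only Lipschitz, the diffusion may degenerate, and we assume a monotonicity condition that is void for decoupled equations. We prove that the scheme driven by the simple random walk converges in mean square with rate $n^{-1/2}(\log n)^{3/2}$, which is optimal up to the logarithm, and that the Euler scheme converges with rate $n^{-1/2}$. The main step is an extension of J.~Zhang's $L^2$-regularity theorem to equations whose diffusion coefficient depends on $Z$. This appears to be new already without mean field terms, and it rests on a BMO estimate for products of random matrices. The second ingredient is a coupling of the random walk and the Brownian motion along time blocks of heavy-tailed length.
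\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $T>0$, let $B$ be a $d$-dimensional Brownian motion, let $\xi\in L^2$ be $\R^m$-valued and independent of $B$, and let $(\cF_t)_{t\in[0,T]}$ be the augmented filtration generated by $\xi$ and $B$. Writing $[\eta]$ for the law of $\eta$, we are interested in the system
\begin{equation}\label{eq:FBSDE}
\left.\begin{aligned}
X_t&=\xi+\int_0^t b(s,\Theta_s,[\Theta_s])\,ds+\int_0^t\sigma(s,\Theta_s,[\Theta_s])\,dB_s\\
Y_t&=g(X_T,[X_T])+\int_t^T f(s,\Theta_s,[\Theta_s])\,ds-\int_t^TZ_s\,dB_s
\end{aligned}\ \right\},
\end{equation}
where $\Theta=(X,Y,Z)$ takes values in $\R^m\times\R^{m'}\times\R^{m'\times d}$. We work under Assumption \ref{hyp}, which asks for Lipschitz continuity and for monotonicity in the tradition of \cite{HP95,PW99,BYZ15,Yu22}.

Systems of this form are the optimality conditions of mean field games and of mean field control problems. As soon as the players control their volatility, $\sigma$ depends on $Z$. For such games we refer to \cite{JT24,BH26} and to Example \ref{ex}.

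\paragraph{The random walk FBSDE}\ \smallskip

Put $h:=T/n$ and $t_k:=kh$. Let $\zeta_1,\zeta_2,\ldots$ be independent, uniformly distributed on $\{-1,1\}^d$ and independent of $\xi$, and let $\E_k$ be the conditional expectation given $\xi,\zeta_1,\ldots,\zeta_k$. The \emph{random walk scheme} is
\begin{equation}\label{eq:scheme}
\left.\begin{aligned}
X^n_{k+1}&=X^n_k+h\,b(t_k,\Theta^n_k,[\Theta^n_k])+\sqrt h\,\sigma(t_k,\Theta^n_k,[\Theta^n_k])\,\zeta_{k+1},& X^n_0&=\xi\\
Y^n_k&=\overline Y^n_k+h\,f(t_k,\Theta^n_k,[\Theta^n_k]),& Y^n_n&=g(X^n_n,[X^n_n])
\end{aligned}\ \right\},
\end{equation}
where
\begin{equation}\label{eq:triple}
\overline Y^n_k:=\E_kY^n_{k+1},\qquad Z^n_k:=h^{-1/2}\,\E_k[Y^n_{k+1}\zeta_{k+1}^\top],\qquad \Theta^n_k:=(X^n_k,\overline Y^n_k,Z^n_k).
\end{equation}
No particles are involved. If we take $\zeta_{k+1}=h^{-1/2}(B_{t_{k+1}}-B_{t_k})$ instead, we call \eqref{eq:scheme} the \emph{Euler scheme}.

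\paragraph{Previous results}\ \smallskip

Random walk schemes for BSDEs were shown to converge in \cite{BDM01}. For a one-dimensional Brownian forward process and Lipschitz data, the order $n^{-1/2}$ in Wasserstein distance is proved in \cite{BGGL21}. Djehiche, H.~Geiss, S.~Geiss, Labart and Nyk\"anen \cite{DGGLN24} reach this order, up to a logarithm, for generators depending on $[Y_t]$ and $[Z_t]$. They freeze the laws and use the coupling of \cite{KMT75}. Their article is our starting point. It leaves open the cases of a forward SDE and of higher dimensions. For a decoupled scalar forward SDE with smooth coefficients, the Skorokhod embedding gives the order $n^{-1/4}$, see \cite{GLL20}.

For coupled systems there is a gap already for Gaussian increments. Error bounds for the Euler scheme rest on Zhang's theorem \cite{Zha04}, which says that $Z$ is within $O(\sqrt h)$ of a step process in $L^2(dt\otimes d\P)$. Coupled equations are treated in \cite{DM06,BZ08}, and coupled mean field equations in \cite{CCD19,RSZ20}. In all four papers $\sigma$ does not depend on $Z$.

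The work closest to ours is that of Reisinger, Stockinger and Zhang. In \cite{RSZ20} they prove path regularity under the restriction just mentioned. In \cite{RSZ24} they prove stability and a posteriori estimates for general monotone systems, where the modulus of regularity of the solution remains as a term in the bound. For control problems with controlled volatility there are also rates for the value function, beginning with \cite{Kry99}. We know of no rate for the solution of a general monotone Lipschitz system in which $\sigma$ depends on $Z$, with or without mean field terms.

\paragraph{Main results}\ \smallskip

We write $\|\cdot\|$ for the norm of $L^2(\P)$. The number $M$, which measures the size of the data, and the constants $c$ and $n_0$ are specified in Section \ref{sec:notation}. By Lemma \ref{lem:apriori}, equation \eqref{eq:FBSDE} has a unique square integrable solution, and so has \eqref{eq:scheme} for $n\ge n_0$.

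\begin{thm}\label{thm:walk}
Suppose Assumption \ref{hyp} and $n\ge n_0$. Then $\xi$, $B$ and $(\zeta_k)$ can be realized on one probability space in such a way that the random walk scheme satisfies
\begin{equation}\label{eq:walk}
\max_{0\le k\le n}\Big(\|X_{t_k}-X^n_k\|+\|Y_{t_k}-Y^n_k\|\Big)+\bigg(\sum_{k=0}^{n-1}\int_{t_k}^{t_{k+1}}\|Z_t-Z^n_k\|^2dt\bigg)^{\frac12}\le c\,M\,\frac{(\log n)^{3/2}}{\sqrt n}.
\end{equation}
\end{thm}

This covers forward SDEs and all dimensions, as asked in \cite{DGGLN24}, and in addition it allows full coupling. Behind it is the following regularity theorem.

\begin{thm}\label{thm:reg}
Suppose Assumption \ref{hyp}.
\begin{enumerate}[{\rm (i)}]
\item After a change of $Z$ on a null set of times one has $|Z_t|\le c\,(M+|X_t|+|Y_t|)$ a.s.\ for every $t\in[0,T]$, and
\begin{equation}\label{eq:2var}
\sum_{i=1}^r\|Z_{s_i}-Z_{s_{i-1}}\|^2\le c\,M^2\qquad\text{for all }0\le s_0<\cdots<s_r\le T.
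\end{equation}
\item For $n\ge n_0$ the Euler scheme satisfies
\[
\Big\|\max_{0\le k\le n}\big(|X_{t_k}-X^n_k|+|Y_{t_k}-Y^n_k|\big)\Big\|+\bigg(\sum_{k=0}^{n-1}\int_{t_k}^{t_{k+1}}\|Z_t-Z^n_k\|^2dt\bigg)^{\frac12}\le\frac{c\,M}{\sqrt n}.
\]
\end{enumerate}
\end{thm}

The next statement does not involve a coupling. Solve \eqref{eq:FBSDE} with $[\xi]=\mu$, freeze the resulting laws in the coefficients, and solve the frozen system with $X_0=x$. Let $u(x,\mu)$ be its value $Y_0$. Thus $u$ is the master field at time zero. Define $U^n(x,\mu)$ from the random walk scheme in the same way.

\begin{cor}\label{cor:master}
Suppose Assumption \ref{hyp} and $n\ge n_0$. For $x,y\in\R^m$ and laws $\mu,\nu$ with finite second moments, and with $M$ computed for $[\xi]=\mu$, one has
\[
|u(x,\mu)-U^n(y,\nu)|\le c\left[|x-y|+\cW_2(\mu,\nu)+(M+|x|)\frac{(\log n)^{3/2}}{\sqrt n}\right].
\]
\end{cor}

\begin{remark}
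The power $n^{-1/2}$ in \eqref{eq:walk} is optimal. For $m=d=1$, $\xi=0$, $b=0$ and $\sigma=1$ we have $X^n_n\in\sqrt h\,\mathbb Z$. Every coupling therefore has an error of at least $\|\mathrm{dist}(B_T,\sqrt h\,\mathbb Z)\|$, which is of order $\sqrt h$.
\end{remark}

\paragraph{New techniques and obstacles caused by the full coupling}\ \smallskip

The scheme inherits the stability of \eqref{eq:FBSDE}. Hence it suffices to approximate the It\^o process $(X,Y)$ by some process driven by the $\zeta_k$, together with its drift and its diffusion matrix. Three difficulties arise.

\begin{enumerate}[(a)]
\item \emph{The Jacobian cannot be inverted in the usual way.} The classical proof of regularity uses $Z=\nabla Y(\nabla X)^{-1}\sigma$ and moment bounds for $(\nabla X)^{-1}$. If $\sigma$ depends on $Z$, the diffusion coefficient of $\nabla X$ contains $\nabla Z$, and stability only gives $L^2$-bounds for $\nabla X$, $\nabla Y$ and $\nabla Z$. We collect these bounds in a positive definite matrix $P_k$ and observe that $\tr P_k^{-1}$ is a bounded submartingale, up to a bounded drift. This yields a BMO estimate in which $\nabla X$ no longer appears (Lemma \ref{lem:matrix}). The lemma is a matrix relative of the classical fact that a reverse H\"older inequality for a scalar stochastic exponential implies BMO, see \cite{Kaz94}. The equation \eqref{eq:Gamma} to which we apply it is a discrete form of the characteristic BSDE of \cite{MWZZ15}.

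\item \emph{The frozen coefficients have no known regularity in time.} We freeze the laws as in \cite{DGGLN24}, but the regularity of $t\mapsto[Z_t]$ is part of what has to be proved. The BMO estimate does not need it. We use that estimate first, and then unfreeze the law in the implicit equation for $Z_t$ (Lemma \ref{lem:implicit}).

\item \emph{The coupling has to respect filtrations.} The coupling of \cite{KMT75} looks into the future, and the Skorokhod embedding loses half of the rate. We add a Gaussian variable to the walk and stop the sum so that it has almost exactly a Gaussian law given the stopping time. The stopping rule is the classical filling scheme, see \cite{Ros71}. What makes it work is the choice of a tail of order $k^{-2}$ for the stopping time: rare long blocks carry the fourth cumulant of the walk. Keeping an integrand constant on such blocks costs only logarithms.
\end{enumerate}

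\paragraph{Organization of the article}\ \smallskip

Section \ref{sec:notation} contains the assumptions, and Section \ref{sec:scheme} the stability and consistency of the scheme. The regularity of $Z$ is proved in Section \ref{sec:reg}, and the coupling is constructed in Section \ref{sec:coupling}. Section \ref{sec:proofs} completes the proofs.

\paragraph{Open problems}\ \smallskip

In their Brownian setting the authors of \cite{DGGLN24} allow H\"older data, obtain exponential tails, and take the supremum over time inside the norm. Theorem \ref{thm:walk} has none of these three features, and our coupling depends on the equation. We do not know the optimal power of the logarithm. Equations with common noise are not covered.

\section{Some notation and assumptions}\label{sec:notation}

Vectors and matrices carry the Euclidean norm $|\cdot|$ and scalar product $\la\cdot,\cdot\ra$, and $\cW_2$ is the quadratic Wasserstein distance. For random variables we abbreviate $b(t,\Theta):=b(t,\Theta,[\Theta])$, and likewise for $\sigma$, $f$ and $g$. Given square integrable $\Theta=(X,Y,Z)$ and $\Theta'=(X',Y',Z')$ on an arbitrary probability space, we write $\Delta X:=X-X'$, $\Delta b:=b(t,\Theta)-b(t,\Theta')$, and so on.

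\begin{hyp}\label{hyp}
There are $L\ge1$, a matrix $G\in\R^{m'\times m}$ with $|G|\le L$, and a nondecreasing function $\ell:[0,T]\to[0,\infty[$ such that the following holds.
\begin{enumerate}[{\rm (i)}]
\item For $\phi\in\{b,\sigma,f\}$, and in the same way for $g$,
\[ |\phi(t,\theta,\mu)-\phi(t,\theta',\mu')|\le L\big(|\theta-\theta'|+\cW_2(\mu,\mu')\big).\]
\item For $\phi\in\{b,\sigma,f\}$ and $s\le t$,
\[ |\phi(t,\theta,\mu)-\phi(s,\theta,\mu)|^2\le\ell(t)-\ell(s)+L(t-s)\big(|\theta|^2+\cW_2(\mu,\delta_0)^2\big).\]
\item For all $t,\Theta,\Theta'$,
\[ \cD_t:=\E\big[\la G\Delta X,\Delta f\ra-\la G\Delta b,\Delta Y\ra-\la G\Delta\sigma,\Delta Z\ra\big]\ge0,\qquad \cD^g:=\E\la G\Delta X,\Delta g\ra\ge0.\]
\item One of the following two conditions is satisfied for all $t,\Theta,\Theta'$:
\begin{align*}
&{\rm (F)}\qquad \|\Delta b\|^2+\|\Delta\sigma\|^2\le L\big(\|\Delta X\|^2+\cD_t\big),\\
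&{\rm (B)}\qquad \|\Delta f\|^2\le L\big(\|\Delta Y\|^2+\|\Delta Z\|^2+\cD_t\big)\quad\text{and}\quad\|\Delta g\|^2\le L\,\cD^g.
\end{align*}
\end{enumerate}
\end{hyp}

We set
\[ M^2:=1+\|\xi\|^2+\ell(T)+|g(0,\delta_0)|^2+\sum_{\phi\in\{b,\sigma,f\}}|\phi(0,0,\delta_0)|^2. \]
The constants $c>0$, which may change from line to line, and the threshold $n_0\ge3$ depend at most on $(T,L,d,m,m')$.

\begin{ex}\label{ex}
Conditions (iii) and (iv) hold in the following cases, after enlarging $L$.
\begin{enumerate}[(1)]
\item \emph{Decoupled equations.} If $b$ and $\sigma$ depend only on $(t,X,[X])$, take $G=0$ and (F). There is no further restriction on $f$ and $g$.
\item \emph{The conditions of Peng and Wu} \cite{PW99}. Assume that, with nonnegative constants $k_1,k_2,k_3$,
\[\cD_t\ge k_1\|G\Delta X\|^2+k_2\big(\|G^\top\Delta Y\|^2+\|G^\top\Delta Z\|^2\big),\qquad\cD^g\ge k_3\|G\Delta X\|^2.\]
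If $G^\top$ is injective and $k_2>0$, then (F) holds. If $G$ is injective and $k_1,k_3>0$, then (B) holds.
\item \emph{Mean field games with controlled volatility.} Let $dX_t=\alpha_t\,dt+\alpha'_t\,dB_t$, with running cost $\psi(\alpha,\alpha')+\Psi_1(x,\mu)$ and terminal cost $\Psi_2(x,\mu)$. Here $\psi$ is proper, lower semicontinuous and strongly convex. The Pontryagin system is \eqref{eq:FBSDE} with $(b,\sigma)=\nabla\psi^*(-y,-z)$, $f=\nabla_x\Psi_1$ and $g=\nabla_x\Psi_2$, where $\psi^*$ is the convex conjugate. Assume displacement monotonicity, that is, $\E\la\Delta X,\Delta f\ra\ge0$ and $\E\la\Delta X,\Delta g\ra\ge0$. Then (iii) and (F) hold with $G=I$, because $\nabla\psi^*$ is cocoercive.
\end{enumerate}
\end{ex}

\begin{lemma}\label{lem:freeze}
If the measure arguments of $b,\sigma,f,g$ are frozen at arbitrary laws with finite second moments, which may depend on $t$, then {\rm (i)}, {\rm (iii)} and {\rm (iv)} remain true with the same $L$ and $G$.
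\end{lemma}

\begin{proof}
Let $\Xi$ have the frozen law, fix two points $\theta,\theta'$, and let $A$ be an event of probability $\epsilon$ independent of $\Xi$. Apply (iii) and (iv) to $\theta\mathbf 1_A+\Xi\mathbf 1_{A^c}$ and $\theta'\mathbf 1_A+\Xi\mathbf 1_{A^c}$. Only $A$ contributes to $\cD_t$ and to the right-hand sides in (iv). On the left-hand sides we drop the contribution of $A^c$. Now divide by $\epsilon$ and let $\epsilon\downarrow0$. Both laws converge to $[\Xi]$ in $\cW_2$, so we obtain the inequalities for the frozen coefficients at $(\theta,\theta')$. The argument for $g$ is the same. Integration gives the inequalities for random variables.
\end{proof}

\section{The discrete scheme}\label{sec:scheme}

A \emph{discrete basis} consists of a filtration $(\cH_k)_{k=0}^n$ and of centered random vectors $\zeta_1,\ldots,\zeta_n$ with identity covariance, such that $\zeta_{k+1}$ is $\cH_{k+1}$-measurable and independent of $\cH_k$. From now on $\E_k:=\E[\,\cdot\,|\cH_k]$. To adapted square integrable sequences $(X,Y)$ we attach $\overline Y$, $Z$ and $\Theta$ by \eqref{eq:triple}, and we put
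\[ \cN(X,Y)^2:=\E\max_k|X_k|^2+\E\max_k|Y_k|^2+h\sum_k\|Z_k\|^2. \]
An \emph{input} is an adapted square integrable family $(\xi,b^0_k,\sigma^0_k,f^0_k,g^0)$. Its squared norm is $\|\xi\|^2+\|g^0\|^2+h\sum_k(\|b^0_k\|^2+\|\sigma_k^0\|^2+\|f_k^0\|^2)$. For $\lambda\in[0,1]$ we consider
\begin{equation}\label{eq:perturbed}
\left.\begin{aligned}
X_{k+1}&=X_k+h\big(\lambda b(t_k,\Theta_k)+b^0_k\big)+\sqrt h\big(\lambda\sigma(t_k,\Theta_k)+\sigma^0_k\big)\zeta_{k+1},&X_0&=\xi\\
Y_k&=\overline Y_k+h\big(\lambda f(t_k,\Theta_k)+f^0_k\big),&Y_n&=\lambda g(X_n)+g^0
\end{aligned}\ \right\}.
\end{equation}
The next lemma is the method of continuation of \cite{HP95,PW99}; compare \cite{RSZ24} for discrete time. We give the proof because we need it on an arbitrary discrete basis.

\begin{lemma}[A priori estimates]\label{lem:apriori}
Suppose Assumption \ref{hyp}{\rm (i), (iii), (iv)} and $n\ge n_0$.
\begin{enumerate}[{\rm (i)}]
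\item For each input, \eqref{eq:perturbed} has a unique solution. Two solutions satisfy $\cN(\Delta X,\Delta Y)\le c\,\cI$, where $\cI$ is the norm of the difference of their inputs.
\item If the inputs differ only in $\xi$, then $\E\la G\Delta X_0,\Delta Y_0\ra\ge\vartheta\|\Delta Y_0\|^2$. Here $\vartheta=0$ under {\rm (F)}, and $\vartheta=1/c>0$ under {\rm (B)}.
\item Under Assumption \ref{hyp}, the analogue of {\rm (i)} holds for \eqref{eq:FBSDE}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cN_1^2:=\E\max_k|\Delta X_k|^2$, let $\cN_2^2$ be the remaining part of $\cN^2:=\cN(\Delta X,\Delta Y)^2$, and let $\cD:=\lambda\cD^g+\lambda h\sum_k\cD_{t_k}\ge0$.

\underline{Duality.} For $\pi_k:=\E\la G\Delta X_k,\Delta Y_k\ra$, the relations \eqref{eq:triple} and \eqref{eq:perturbed} give
\[ \pi_{k+1}-\pi_k=-\lambda h\cD_{t_k}+h\,\E\big[\la G\Delta b^0_k,\Delta\overline Y_k\ra+\la G\Delta\sigma^0_k,\Delta Z_k\ra-\la G\Delta X_k,\Delta f^0_k\ra\big] \]
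and $\pi_n=\lambda\cD^g+\E\la G\Delta X_n,\Delta g^0\ra$. Hence $\cD\le c\,\cI\cN$, and $\cD=\pi_0$ in the situation of (ii).

\underline{Forward equation.} By Doob's inequality,
\[ \E\max_{j\le k}|\Delta X_j|^2\le c\,\cI^2+c\lambda^2h\sum_{j<k}\big(\|\Delta b_j\|^2+\|\Delta\sigma_j\|^2\big). \]
Gronwall's lemma gives $\cN_1^2\le c(\cI^2+\cN_2^2)$ by Lipschitz continuity, and $\cN_1^2\le c(\cI^2+\cD)$ under (F).

\underline{Backward equation.} Suppose that $d_k:=\lambda\Delta f_k+\Delta f^0_k$ satisfies $\|d_k\|^2\le K(\|\Delta\overline Y_k\|^2+\|\Delta Z_k\|^2)+r_k$, where $r_k\ge0$, $K\ge1$ and $4Kh\le1$. The inequalities of Young and Bessel give
\[ \|\Delta Y_k\|^2\le(1+4Kh)\|\Delta\overline Y_k\|^2+\frac h{2K}\|d_k\|^2,\qquad \|\Delta\overline Y_k\|^2+h\|\Delta Z_k\|^2\le\|\Delta Y_{k+1}\|^2. \]
Therefore $\|\Delta Y_k\|^2+\frac h2\|\Delta Z_k\|^2\le(1+5Kh)\|\Delta Y_{k+1}\|^2+hr_k$. We use Gronwall's lemma, and then Doob's inequality for $|\Delta Y_k|\le\E_k[|\Delta Y_n|+h\sum_j|d_j|]$, and obtain
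\[ \cN_2^2\le c\Big(\|\Delta Y_n\|^2+h\sum_kr_k\Big). \]
Lipschitz continuity now gives $\cN_2^2\le c(\cI^2+\cN_1^2)$. Condition (B) gives $\cN_2^2\le c(\cI^2+\cD)$, and $\Delta\xi$ does not enter this last bound. This proves (ii).

\underline{Conclusion.} Under either condition $\cN^2\le c(\cI^2+\cD)\le c(\cI^2+\cI\cN)$, so that $\cN\le c\,\cI$. For $\lambda=0$ the system is solvable. Suppose it is solvable for $\lambda_0$ and all inputs. Adding $(\lambda-\lambda_0)(b,\sigma,f,g)$, evaluated at a given pair $(X,Y)$, to the input defines a contraction for $\cN$ whenever $|\lambda-\lambda_0|\le1/c$. Its fixed point solves the system for $\lambda$, and finitely many such steps cover $[0,1]$.

For (iii) one replaces sums by integrals, and the one-step relations by It\^o's formula for $\la G\Delta X,\Delta Y\ra$ and $|\Delta Y|^2$.
\end{proof}

By uniqueness, the solution of \eqref{eq:scheme} does not change when the natural filtration is replaced by a larger discrete basis. The zero process solves \eqref{eq:perturbed} with an input of norm at most $cM$. Hence
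\begin{equation}\label{eq:size}
\cN(X^n,Y^n)^2+\E\sup_t\big(|X_t|^2+|Y_t|^2\big)+\int_0^T\|Z_t\|^2dt\le cM^2.
\end{equation}
We write the solution of \eqref{eq:FBSDE} as one It\^o process $V=(X,Y)$ in $\R^N$, $N:=m+m'$:
\[ dV_t=\beta_t\,dt+\Sigma_t\,dB_t,\qquad\beta_t:=\begin{pmatrix}b(t,\Theta_t)\\-f(t,\Theta_t)\end{pmatrix},\qquad\Sigma_t:=\begin{pmatrix}\sigma(t,\Theta_t)\\Z_t\end{pmatrix}. \]
Note that $V_0$ is a function of $\xi$. The following lemma requires no relation between $(\cF_t)$ and $(\cH_k)$ beyond this common initial value.

\begin{lemma}[Consistency]\label{lem:consistency}
Suppose Assumption \ref{hyp} and $n\ge n_0$. Let the probability space also carry a discrete basis for which $\xi$ is $\cH_0$-measurable. Given $\cH_k$-measurable $\beta'_k,\Sigma'_k\in L^2$, put
\begin{align*}
V'_k&:=V_0+\sum_{j<k}\big(h\beta'_j+\sqrt h\,\Sigma'_j\zeta_{j+1}\big),\\
\cE^2&:=\max_k\|V'_k-V_{t_k}\|^2+\sum_k\int_{t_k}^{t_{k+1}}\big(\|\beta'_k-\beta_t\|^2+\|\Sigma'_k-\Sigma_t\|^2\big)dt.
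\end{align*}
Then the solution $V^n=(X^n,Y^n)$ of \eqref{eq:scheme} satisfies
\[ \E\max_k|V^n_k-V'_k|^2+\sum_k\int_{t_k}^{t_{k+1}}\|\Theta^n_k-\Theta_t\|^2dt\le c\,(\cE^2+M^2h). \]
\end{lemma}

\begin{proof}
We mark the two blocks of rows by the superscripts $X$ and $Y$. The triple attached to $V'=(X',Y')$ is $\Theta'_k=(X'_k,\,Y'_k+h\beta_k^{\prime Y},\,\Sigma_k^{\prime Y})$. By \eqref{eq:size} we have $\int_0^T(\|\beta_t\|^2+\|\Sigma_t\|^2)dt\le cM^2$. It follows that $\sum_k\int_{t_k}^{t_{k+1}}\|V_t-V_{t_k}\|^2dt\le cM^2h$, and then
\begin{equation}\label{eq:Thetaprime}
\sum_k\int_{t_k}^{t_{k+1}}\|\Theta'_k-\Theta_t\|^2dt\le c(\cE^2+M^2h).
\end{equation}
The pair $V'$ solves \eqref{eq:perturbed} with $\lambda=1$ and
\[ b^0_k=\beta_k^{\prime X}-b(t_k,\Theta'_k),\quad f^0_k=-\beta_k^{\prime Y}-f(t_k,\Theta'_k),\quad\sigma^0_k=\Sigma_k^{\prime X}-\sigma(t_k,\Theta'_k),\quad g^0=Y'_n-g(X'_n). \]
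Here $\|g^0\|\le c\,\cE$. For $t\in[t_k,t_{k+1}]$,
\[ \|b^0_k\|^2\le c\big(\|\beta'_k-\beta_t\|^2+\|\Theta'_k-\Theta_t\|^2+\ell(t_{k+1})-\ell(t_k)+h\|\Theta_t\|^2\big), \]
and similarly for $f^0_k$ and $\sigma^0_k$. We integrate over $t$, sum over $k$, and apply Lemma \ref{lem:apriori}(i) and \eqref{eq:Thetaprime}.
\end{proof}

\begin{remark}
The tree in \eqref{eq:scheme} does not recombine in general. It does if after each step $X$ is rounded at random, without bias, to a neighbouring point of $h\mathbb Z^m$. The rounding errors add up to a martingale of norm at most $c\sqrt h$. Subtracting it from $X$ gives a solution of \eqref{eq:perturbed} with a perturbation of that size. So every square integrable solution of the rounded scheme also satisfies \eqref{eq:walk}. We do not discuss how to solve the discrete systems; for iterative methods for monotone mean field FBSDEs see \cite{Mey26}.
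\end{remark}

\section{Regularity properties of \texorpdfstring{$Z$}{Z}}\label{sec:reg}

\subsection{Two lemmas}

\begin{lemma}\label{lem:matrix}
For $1\le k<n$ let $A_k$ be an $\cH_k$-measurable matrix with $m$ columns and let $J_k$ be an $\cH_{k+1}$-measurable $m\times m$ matrix, all with finite moments of every order. Put $\Phi_{k,l}:=J_{l-1}\cdots J_k$ and $\Phi_{k,k}:=I$. Assume that there is a $K\ge1$ such that, a.s.\ for all $k$ and all $e\in\R^m$,
\begin{equation}\label{eq:matrixhyp}
|\E_k[J_k-I]e|\le Lh|A_ke|\qquad\text{and}\qquad\E_k\Big[|\Phi_{k,n}e|^2+h\sum_{l=k}^{n-1}|A_l\Phi_{k,l}e|^2\Big]\le K|e|^2.
\end{equation}
Then $\E_k\big[h\sum_{l=k}^{n-1}|A_l|^2\big]\le2mK^2(1+3L^2T)$ for all $k$.
\end{lemma}

\begin{proof}
Write the last conditional expectation in \eqref{eq:matrixhyp} as $\la e,P_ke\ra$ with a symmetric matrix $P_k$. Then $P_k\le KI$, $P_n=I$, and
\begin{equation}\label{eq:Lyap}
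P_k=hA_k^\top A_k+\E_k[J_k^\top P_{k+1}J_k].
\end{equation}
From
\[ e=\E_k\Big[\Phi_{k,n}e-\sum_{l=k}^{n-1}\E_l[J_l-I]\,\Phi_{k,l}e\Big] \]
and the Cauchy--Schwarz inequality we get $|e|^2\le(1+L^2T)\la e,P_ke\ra$. So $P_k$ is invertible and $0\le\tr P_k^{-1}\le m(1+L^2T)$.

Let $p\in\R^m$ be a fixed unit vector and $e:=P_k^{-1}p$. Completing the square gives
\[ \la p,P_{k+1}^{-1}p\ra\ge2\la p,J_ke\ra-\la J_ke,P_{k+1}J_ke\ra. \]
We apply $\E_k$ and use \eqref{eq:Lyap} together with $\la p,e\ra=\la e,P_ke\ra=\la p,P_k^{-1}p\ra$. This gives
\[ \E_k\la p,P_{k+1}^{-1}p\ra-\la p,P_k^{-1}p\ra\ge h|A_ke|^2-2Lh|A_ke|\ge\frac h2|A_kP_k^{-1}p|^2-2L^2h. \]
We sum over an orthonormal basis of vectors $p$. Since $|A_k|\le K|A_kP_k^{-1}|$, we arrive at
\[ \E_k\tr P_{k+1}^{-1}-\tr P_k^{-1}\ge\frac h{2K^2}|A_k|^2-2mL^2h. \]
Summation over time proves the assertion.
\end{proof}

Let $c_1$ be the constant of Lemma \ref{lem:apriori}(i) and let $\vartheta$ be as in Lemma \ref{lem:apriori}(ii). The set
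\[ \cK:=\big\{\Gamma\in\R^{m'\times m}:\ |\Gamma e|\le c_1|e|\ \text{ and }\ \la Ge,\Gamma e\ra\ge\vartheta|\Gamma e|^2\ \text{ for all }e\in\R^m\big\} \]
is compact and convex.

\begin{lemma}\label{lem:implicit}
Suppose Assumption \ref{hyp}{\rm (i), (iii), (iv)}. Let $\Gamma$ be a random element of $\cK$, and let $\Theta,\Theta'\in L^2$ satisfy $\Delta X=0$ and $\Delta Y=0$. Then $\|\Delta Z\|\le c\,\|\Delta Z-\Gamma\Delta\sigma\|$.
\end{lemma}

\begin{proof}
Put $R:=\Delta Z-\Gamma\Delta\sigma$. We have $\cD_t=-\E\la G\Delta\sigma,\Gamma\Delta\sigma+R\ra$. The definition of $\cK$, applied to each column of $\Delta\sigma$, gives
\[ \cD_t+\vartheta\|\Gamma\Delta\sigma\|^2\le L\|\Delta\sigma\|\,\|R\|. \]
Under (F) we have $\|\Delta\sigma\|^2\le L\cD_t$. Hence $\|\Delta\sigma\|\le L^2\|R\|$, and so $\|\Delta Z\|\le c\|R\|$. Under (B) we have $\vartheta>0$, $\cD_t\ge0$ and $\|\Delta\sigma\|\le2L\|\Delta Z\|$. Hence $\|\Delta Z\|^2\le2\|R\|^2+c\|\Delta Z\|\|R\|$, with the same conclusion.
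\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}(i)}

We prove the estimates for a Gaussian scheme, uniformly in $n$, and pass to the limit.

\smallskip
\underline{Step 1: an auxiliary scheme.} Apply Lemma \ref{lem:consistency} to the Euler scheme, taking for $\beta'_k$ and $\Sigma'_k$ the averages of $\beta$ and $\Sigma$ over $[t_{k-1},t_k]$, and zero for $k=0$. These step processes converge to $\beta$ and $\Sigma$ in $L^2(dt\otimes d\P)$. So $\cE\to0$, and the Euler scheme converges.

Now add the term $n^{-1}\sqrt h\,\zeta'_{k+1}$ to the forward equation, where the $\zeta'_k$ are further independent standard Gaussian vectors in $\R^m$. This is the scheme \eqref{eq:scheme} for the coefficient $(\sigma,n^{-1}I)$, for which Assumption \ref{hyp} still holds. The additional columns of $Z$ do not enter the coefficients, and we omit them. By Lemma \ref{lem:apriori} the solution changes by $O(1/n)$. In this proof $X_k,Y_k,\Theta_k$ with an integer index refer to this auxiliary scheme. Thus
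\begin{equation}\label{eq:qualitative}
\sum_k\int_{t_k}^{t_{k+1}}\|\Theta_k-\Theta_t\|^2dt\to0\qquad\text{as }n\to\infty.
\end{equation}

\underline{Step 2: freezing and differentiating.} Let ${\sf b}_k,{\sf s}_k,{\sf f}_k$ be the coefficients $b,\sigma,f$ at time $t_k$ with the law frozen at $[\Theta_k]$, and freeze the law in $g$ at $[X_n]$. By Lemmas \ref{lem:freeze} and \ref{lem:apriori}, the frozen auxiliary scheme on $\{k,\ldots,n\}$ started at $x\in\R^m$ has a unique solution $(X^{k,x},Y^{k,x})$. It is adapted to the steps after time $k$. So $U_k(x):=Y^{k,x}_k$ and $\theta_k(x):=\Theta^{k,x}_k$ are deterministic, and they are Lipschitz in $x$.

A solution with an $\cH_k$-measurable initial value $\eta\in L^2$ takes the values $U_k(\eta)$ and $\theta_k(\eta)$ at time $k$. For simple $\eta$ this follows from uniqueness, and in general from stability. Consequently $Y_l=U_l(X_l)$ and $\Theta_l=\theta_l(X_l)$, and the same relations hold along each $X^{k,x}$. In particular $(X_l)$ is a Markov chain, and $X^{k,x}$ is this chain started at $(k,x)$. Lemma \ref{lem:apriori} also shows that $\nabla U_k\in\cK$ wherever the derivative exists, and that
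\begin{equation}\label{eq:twopoint}
\E\Big[|X^{k,x}_n-X^{k,x'}_n|^2+h\sum_{l=k}^{n-1}|\theta_l(X^{k,x}_l)-\theta_l(X^{k,x'}_l)|^2\Big]\le c\,|x-x'|^2.
\end{equation}

By Rademacher's theorem, the finitely many maps $U_l$, $\theta_l$, ${\sf b}_l\circ\theta_l$, ${\sf s}_l\circ\theta_l$ and ${\sf f}_l\circ\theta_l$ are all differentiable outside one Lebesgue null set. Because of the added noise, the chain a.s.\ avoids this set after its first step. For $k\ge1$ we may therefore define
\begin{gather*}
\Gamma_k:=\nabla U_k(X_k),\qquad A_k:=\nabla\theta_k(X_k),\\
J_k:=I+h\nabla({\sf b}_k\circ\theta_k)(X_k)+\sqrt h\sum_{i=1}^d\nabla({\sf s}^i_k\circ\theta_k)(X_k)\,\zeta^i_{k+1},
\end{gather*}
where ${\sf s}^i_k$ is the $i$-th column of ${\sf s}_k$. For fixed $n$ all these derivatives are bounded. Since ${\sf b}_k$ and ${\sf s}_k$ are $L$-Lipschitz,
\[ |\E_k[J_k-I]e|\le Lh|A_ke|\qquad\text{and}\qquad\E_k|J_k-I|^2\le ch|A_k|^2. \]
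In \eqref{eq:twopoint} take $x$ outside the null set and $x'=x+\epsilon e$, divide by $\epsilon^2$, and let $\epsilon\to0$. The chain rule, Fatou's lemma and the Markov property give the second condition in \eqref{eq:matrixhyp}. Lemma \ref{lem:matrix} yields
\begin{equation}\label{eq:BMO}
\E_k\Big[h\sum_{l=k}^{n-1}|A_l|^2\Big]\le c.
\end{equation}

\underline{Step 3: regularity of the gradient.} We differentiate the identity $U_k(x)=\E U_{k+1}(X^{k,x}_{k+1})+h\,{\sf f}_k(\theta_k(x))$ by dominated convergence and obtain
\begin{equation}\label{eq:Gamma}
\Gamma_k=\E_k[\Gamma_{k+1}J_k]+h\nabla({\sf f}_k\circ\theta_k)(X_k).
\end{equation}
For $1\le k<n$ put
\[ \overline\Gamma_k:=\E_k\Gamma_{k+1}\in\cK,\qquad v_k^2:=\E_k|\Gamma_{k+1}-\overline\Gamma_k|^2,\qquad\delta_k:=|\overline\Gamma_k-\Gamma_k|. \]
Inserting $\Gamma_{k+1}J_k=\Gamma_{k+1}+(\Gamma_{k+1}-\overline\Gamma_k)(J_k-I)+\overline\Gamma_k(J_k-I)$ into \eqref{eq:Gamma} gives
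\[ \delta_k\le c\sqrt h\,|A_k|\,v_k+ch|A_k|. \]
Since $\cK$ is bounded, it follows that
\[ \E_k|\Gamma_{k+1}|^2-|\Gamma_k|^2=v_k^2+|\overline\Gamma_k|^2-|\Gamma_k|^2\ge v_k^2-c\,\delta_k\ge\tfrac12v_k^2-ch(1+|A_k|^2). \]
With \eqref{eq:BMO} we conclude that $\E_k\sum_{l\ge k}v_l^2\le c$, and then that $\E_k\sum_{l\ge k}\delta_l\le c$. For $k\le j\le n-2$ we have
\[ \E_j|\overline\Gamma_{j+1}-\overline\Gamma_k|^2\le\E_j\big[|\Gamma_{j+1}-\overline\Gamma_k|^2+c\,\delta_{j+1}\big]=|\overline\Gamma_j-\overline\Gamma_k|^2+v_j^2+c\,\E_j\delta_{j+1}. \]
Setting $\alpha_j:=v_j^2+\delta_{j+1}$, we have shown that, for $1\le k\le l\le n-1$,
\begin{equation}\label{eq:Gammareg}
\E_k|\overline\Gamma_l-\overline\Gamma_k|^2\le c\,\E_k\sum_{j=k}^{l-1}\alpha_j\qquad\text{and}\qquad\E_k\sum_{j=k}^{n-2}\alpha_j\le c.
\end{equation}

\underline{Step 4: the implicit equation for $Z$.} Averaging over $\zeta'_{k+1}$ replaces $U_{k+1}$ by a smooth function with bounded gradient. Gaussian integration by parts in $\zeta_{k+1}$ then gives
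\begin{equation}\label{eq:implicit}
Z_k=\overline\Gamma_k\sigma_k,\qquad\text{where }\sigma_k:=\sigma(t_k,\Theta_k,[\Theta_k]).
\end{equation}
Lemma \ref{lem:implicit}, applied to $\Theta_k$ and $(X_k,\overline Y_k,0)$, and \eqref{eq:size} show that $\|Z_k\|\le cM$. The same lemma, applied to the frozen coefficients and to constant variables, then gives
\begin{equation}\label{eq:Zgrowth}
|Z_k|\le c\,|{\sf s}_k(X_k,\overline Y_k,0)|\le c\,(M+|X_k|+|\overline Y_k|).
\end{equation}
Let $w_0:=0$ and $w_k:=\max_{1\le j\le k}|\sigma_j|^2$. By \eqref{eq:Zgrowth}, \eqref{eq:size} and Doob's inequality, $\E w_{n-1}\le cM^2$. Summation by parts and \eqref{eq:Gammareg} give
\begin{equation}\label{eq:Carleson}
\E\sum_{j=1}^{n-2}w_j\alpha_j=\E\sum_{i=1}^{n-2}(w_i-w_{i-1})\,\E_i\sum_{j=i}^{n-2}\alpha_j\le cM^2.
\end{equation}

Now let $1\le k<l\le n-1$ and $\Theta':=(X_l,\overline Y_l,Z_k)$. By \eqref{eq:implicit},
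\[ Z_l-Z_k-\overline\Gamma_l\big(\sigma(t_l,\Theta_l)-\sigma(t_l,\Theta')\big)=\overline\Gamma_l\big(\sigma(t_l,\Theta')-\sigma(t_k,\Theta_k)\big)+(\overline\Gamma_l-\overline\Gamma_k)\sigma_k. \]
Here the laws are not frozen, and $\Theta'$ and $\Theta_k$ have the same third component. Lemma \ref{lem:implicit}, Assumption \ref{hyp}(i),(ii) and \eqref{eq:Gammareg} yield
\begin{equation}\label{eq:Zdiscrete}
\|Z_l-Z_k\|^2\le c\Big(\|X_l-X_k\|^2+\|\overline Y_l-\overline Y_k\|^2+\ell(t_l)-\ell(t_k)+M^2(t_l-t_k)+\E\sum_{j=k}^{l-1}w_j\alpha_j\Big).
\end{equation}

\underline{Step 5: passage to the limit.} By \eqref{eq:qualitative} there are a subsequence and a set $\cT\subseteq\,]0,T[$ of full measure such that $\Theta_{\lfloor t/h\rfloor}\to\Theta_t$ in $L^2(\P)$ for all $t\in\cT$. For these $t$, \eqref{eq:Zgrowth} gives the asserted bound on $|Z_t|$. For $s_0<\cdots<s_r$ in $\cT$ we sum \eqref{eq:Zdiscrete}, use \eqref{eq:Carleson}, and let $n\to\infty$. This gives
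\[ \sum_i\|Z_{s_i}-Z_{s_{i-1}}\|^2\le c\sum_i\|V_{s_i}-V_{s_{i-1}}\|^2+cM^2\le cM^2. \]
In particular $Z$ has one-sided limits in $L^2(\P)$ along $\cT$ at every time. For $t\notin\cT$ we redefine $Z_t$ as the right limit, or as the left limit if $t=T$. The filtration is right-continuous, so $Z_t$ is $\cF_t$-measurable. Both estimates extend to all times by approximation. \qed

\section{Random walk approximation of stochastic integrals}\label{sec:coupling}

This section does not use the FBSDE, and its constants depend on $d$ and $N$ only. The $\zeta_k$ are again uniform on $\{-1,1\}^d$, and $S_k:=\zeta_1+\cdots+\zeta_k$. We denote the density of $\mathsf N(0,vI_d)$ by $\gamma_v$, and convolution with the law of $\zeta_1$ by $Q$. We put
\[ R:=\sqrt{40\,d\log n}. \]

\subsection{One block}

We begin with a local limit estimate, proved by Cram\'er's exponential tilting.

\begin{lemma}\label{lem:local}
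There is a $c_0=c_0(d)\ge1$ with the following property. If $R^4\le\kappa\le n$, $1\le l\le k\le n$, $v:=\kappa+k$ and $|y|\le R\sqrt v$, then
\[ \big|Q^l\gamma_{v-l}(y)-Q^{l-1}\gamma_{v-l+1}(y)\big|\le c_0\,\frac{R^4}{v^2}\,\gamma_v(y). \]
\end{lemma}

\begin{proof}
For $z\in\mathbb C^d$ let $\varphi(z):=\prod_j e^{-z_j^2/2}\cosh z_j$. For $0\le l\le k$, the Laplace transform of $Q^l\gamma_{v-l}$ is $\varphi(z)^l\exp(\frac v2\sum_jz_j^2)$. Inverting it along $z=y/v+\mathrm iu$ gives
\begin{equation}\label{eq:inversion}
\frac{Q^l\gamma_{v-l}(y)}{\gamma_v(y)}=\Big(\frac v{2\pi}\Big)^{d/2}\int_{\R^d}\varphi\Big(\frac yv+\mathrm iu\Big)^le^{-v|u|^2/2}\,du.
\end{equation}
If $|u|\le R/\sqrt v$, then $|z|\le2R/\sqrt v\le\frac12$, and so $|\varphi(z)-1|\le c|z|^4\le cR^4/v^2$. Also $|\varphi(z)|^{l-1}\le e^{cR^4/v}\le c$. So this region contributes at most $cR^4/v^2$ to the difference of \eqref{eq:inversion} for $l$ and $l-1$.

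On the remaining region we bound the two integrals separately. For real $a,s$ with $|a|\le\frac12$,
\[ |\cosh(a+\mathrm is)|^2=\cosh^2a-\sin^2s\le\exp\big(a^2-\tfrac12\sin^2s\big). \]
Hence the modulus of the integrand in \eqref{eq:inversion} is at most $\exp\big(-\frac{v-l}2|u|^2-\frac l4\sum_j\sin^2u_j\big)$. This is at most $e^{-v|u|^2/8}$ for $|u|\le1$, and at most $e^{-\kappa|u|^2/2}$ for all $u$. So the region $|u|>R/\sqrt v$ contributes at most
\[ ce^{-R^2/16}+cv^{d/2}e^{-\kappa/4}\le cn^{-2}\le cv^{-2}, \]
where we used $v\le2n$.
\end{proof}

From now on $\kappa:=4c_0R^4$, which is of order $(\log n)^2$. We take $n_0$ so large that $\kappa\le n$ for $n\ge n_0$.

\begin{lemma}\label{lem:block}
Let $D\sim\mathsf N(0,\kappa I_d)$ be independent of $S$. There is a randomized stopping time $\tau\in\{1,\ldots,n+1\}$ of the chain $(D+S_k)$, and there is a pair $(W,D')$ generated from $(\tau,D+S_\tau)$ and an independent random variable, such that:
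\begin{enumerate}[{\rm (i)}]
\item $W$ is a Brownian motion in $\R^d$, $D'\sim\mathsf N(0,\kappa I_d)$, and $\tau$, $W$, $D'$ are independent;
\item $\chi:=W_\tau+D'-S_\tau-D$ satisfies $\E[|\chi|^2\mathbf 1_{\{\tau\le n\}}]\le cn^{-2}$;
\item $\sum_{k=0}^n\E\big[(1+k+|S_k|^2)\mathbf 1_{\{\tau>k\}}\big]\le c(\log n)^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q_0:=1$ and $q_k:=\kappa/(\kappa+k)^2$ for $k\ge1$. Then $\sum_kq_k\le2$ and $p_k:=q_{k-1}-q_k>0$. Starting from $a_0=\tilde a_0=\gamma_\kappa$, define for $1\le k\le n$
\[ a_k:=\big(Qa_{k-1}-p_k\gamma_{\kappa+k}\big)^+\qquad\text{and}\qquad\tilde a_k:=Q\tilde a_{k-1}-p_k\gamma_{\kappa+k}. \]
If the chain has not been stopped before time $k\in\{1,\ldots,n\}$ and is then at $y$, we let it continue with probability $a_k(y)/Qa_{k-1}(y)$. If it is never stopped in this way, we put $\tau:=n+1$. By induction,
\[ \P(\tau>k,\ D+S_k\in dy)=a_k(y)\,dy. \]

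\underline{The positive part is almost never needed.} Induction gives $\int\tilde a_k=q_k$ and
\[ \tilde a_k=Q^k\gamma_\kappa-\sum_{j=1}^kp_jQ^{k-j}\gamma_{\kappa+j}=q_k\gamma_{\kappa+k}+\sum_{j=0}^{k-1}q_j\big(Q^{k-j}\gamma_{\kappa+j}-Q^{k-j-1}\gamma_{\kappa+j+1}\big). \]
Let $E_k:=\{|y|\le R\sqrt{\kappa+k}\}$. The second representation, Lemma \ref{lem:local} and the choice of $\kappa$ imply
\begin{equation}\label{eq:bulk}
\tfrac12q_k\gamma_{\kappa+k}\le\tilde a_k\le\tfrac32q_k\gamma_{\kappa+k}\qquad\text{on }E_k.
\end{equation}
Under $Q^{k-j}\gamma_{\kappa+j}$ each coordinate is sub-Gaussian with variance parameter $\kappa+k$. So this density has mass at most $2de^{-R^2/(2d)}=2dn^{-20}$ outside $E_k$. With the first representation we obtain $\int\tilde a_k^-\le cn^{-20}$. Since $|a_k-\tilde a_k|\le Q|a_{k-1}-\tilde a_{k-1}|+\tilde a_k^-$, it follows that
\begin{equation}\label{eq:TV}
\int|a_k-\tilde a_k|\le cn^{-19}\qquad\text{for }k\le n.
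\end{equation}

\underline{Items (i) and (ii).} For $1\le k\le n$, the variable $D+S_k$ has on $\{\tau=k\}$ the density $Qa_{k-1}-a_k$. By \eqref{eq:TV} this is within $cn^{-19}$ of $p_k\gamma_{\kappa+k}$ in $L^1$, and hence also within $cn^{-19}$ of $\P(\tau=k)\gamma_{\kappa+k}$.

Given $\tau=k$, where now $k\le n+1$, take a maximal coupling of $D+S_k$ with a variable $\Xi\sim\mathsf N(0,(\kappa+k)I_d)$. Then draw $(W,D')$ from the law of an independent pair, consisting of a Brownian motion and an $\mathsf N(0,\kappa I_d)$ variable, conditioned on $W_k+D'=\Xi$. Given $\tau=k$ the pair $(W,D')$ has the product law, which proves (i). Moreover $\P(\chi\ne0,\ \tau\le n)\le cn^{-18}$ and $\E|\chi|^4\le cn^4$. So (ii) follows from the Cauchy--Schwarz inequality.

\underline{Item (iii).} From \eqref{eq:bulk}, \eqref{eq:TV} and the tail bound we get
\begin{align*}
\P(\tau>k)&\le q_k+cn^{-19},\\
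\E[|D+S_k|^2\mathbf 1_{\{\tau>k\}}]&\le c(\kappa+k)q_k+cn^{-9},\\
\E[|D|^2\mathbf 1_{\{\tau>k\}}]&\le R^2\kappa\,\P(\tau>k)+cn^{-9}.
\end{align*}
It remains to note that $\sum_{k\le n}(\kappa+k)q_k\le c\kappa\log n$ and $R^2\kappa\sum_kq_k\le c\kappa\log n$.
\end{proof}

\subsection{Concatenation of the blocks}

The variable $D'$ left over from one block is independent of the Brownian path, so it can be used again in the next block. In this way the errors of the blocks do not accumulate. As the integrand changes between blocks, we store the leftover in the state space $\R^N$.

\begin{prop}\label{prop:coupling}
Let $n\ge n_0$. For $0\le k\le n$ let $H_k$ be an $\R^{N\times d}$-valued Borel function of $\xi$ and of the Brownian path up to time $t_k$, and assume that $H^*:=\max_k|H_k|\in L^2$. There is a probability space carrying $\xi$, a Brownian motion $B$, a discrete basis with steps uniform on $\{-1,1\}^d$, and random integers $\rho(k)\in\{0,\ldots,k\}$, such that:
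\begin{enumerate}[{\rm (i)}]
\item $\xi$, $B$ and the sequence $\rho$ are independent;
\item $\xi$, $\rho(k)$ and the path of $B$ up to time $t_{\rho(k)}$ are $\cH_k$-measurable;
\item $\P(\rho(k)=k-j)\le\bar q_j$ for numbers $\bar q_j$ with $\sum_{j=0}^n(j+1)\bar q_j\le c(\log n)^3$;
\item for all $k\le n$,
\[ \Big\|\sum_{j<k}H_{\rho(j)}\big(\sqrt h\,\zeta_{j+1}-(B_{t_{j+1}}-B_{t_j})\big)\Big\|\le c\sqrt h\,(\log n)^{3/2}\,\|H^*\|. \]
\end{enumerate}
\end{prop}

\begin{proof}
Take independent $\xi,\zeta_1,\zeta_2,\ldots$, and for each time $k\ge0$ a further independent supply of uniform variables. Let $\cH_k$ be generated by $\xi$ and by all steps and uniform variables up to time $k$. Each random choice below uses a new uniform variable of the current time. We construct a Brownian motion $W$ block by block and put $B_t:=\sqrt h\,W_{t/h}$.

\underline{Construction.} Let $T_0:=0$, $e_0:=0\in\R^N$ and $\Lambda_{-1}:=0$. Suppose that $T_i$ is a stopping time and that the path of $W$ on $[0,T_i]$ and a vector $e_i$ have been defined and are $\cH_{T_i}$-measurable. Let $\cG_i$ be generated by $\xi$, $T_1,\ldots,T_i$ and this path. Our induction hypothesis is that $\Lambda_{i-1}$ is $\cG_i$-measurable and that
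\begin{equation}\label{eq:induction}
\text{given }\cG_i,\text{ the vector }e_i\text{ has the law }\mathsf N(0,\kappa\Lambda_{i-1}^2I_N).
\end{equation}
Put $K_i:=H_{T_i\wedge n}$ and $\Lambda_i:=\Lambda_{i-1}\vee|K_i|$, which are $\cG_i$-measurable. With a new standard Gaussian vector $\eta_i$ in $\R^N$, set
\[ \omega_i:=\sqrt{\kappa(\Lambda_i^2-\Lambda_{i-1}^2)}\;\eta_i. \]
Given $\cG_i$, the vector $e_i+\omega_i$ has the law $\mathsf N(0,\kappa\Lambda_i^2I_N)$, and $K_iK_i^\top\le\Lambda_i^2I_N$. Sampling from the appropriate conditional law, we can therefore write
\[ e_i+\omega_i=K_iD_i+r_i, \]
where, given $\cG_i$, the vectors $D_i\sim\mathsf N(0,\kappa I_d)$ and $r_i\sim\mathsf N\big(0,\kappa(\Lambda_i^2I_N-K_iK_i^\top)\big)$ are independent. In particular $D_i$ is independent of $(\cG_i,r_i)$.

Apply Lemma \ref{lem:block} to $D_i$ and the walk $S^i_k:=S_{T_i+k}-S_{T_i}$. This produces $(\tau_i,W^i,D'_i,\chi_i)$. The whole block $(D_i,S^i,\tau_i,W^i,D'_i)$ is independent of $(\cG_i,r_i)$. Define
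\[ T_{i+1}:=T_i+\tau_i,\qquad W_{T_i+s}:=W_{T_i}+W^i_s\ \ (0\le s\le\tau_i),\qquad e_{i+1}:=K_iD'_i+r_i. \]
By Lemma \ref{lem:block}(i), $D'_i$ is independent of $(\tau_i,W^i)$. So, given $\cG_{i+1}$, the vectors $D'_i$ and $r_i$ are still independent with the Gaussian laws above. This is \eqref{eq:induction} for $i+1$.

\underline{Items (i)--(iii).} The pieces $(\tau_i,W^i_{\cdot\wedge\tau_i})$ are i.i.d.\ and independent of $\xi$. Given its length, each piece is a Brownian path. Hence $W$ is a Brownian motion, and $\xi$, $W$ and $(T_i)$ are independent. Let $i(k)$ be the index with $T_{i(k)}\le k<T_{i(k)+1}$, and put $\rho(k):=T_{i(k)}$. Then (i) and (ii) hold. Moreover
\[ \P(\rho(k)=k-j)=\sum_i\P(T_i=k-j)\,\P(\tau>j)\le\P(\tau>j)=:\bar q_j, \]
and (iii) follows from Lemma \ref{lem:block}(iii).

\underline{Item (iv).} By construction, $e_{i+1}-e_i-\omega_i=K_i(D'_i-D_i)=K_i(S^i_{\tau_i}-W^i_{\tau_i}+\chi_i)$. So the sum in (iv), divided by $\sqrt h$, equals
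\begin{equation}\label{eq:four}
e_{i(k)}-\sum_{i<i(k)}\omega_i-\sum_{i<i(k)}K_i\chi_i+K_{i(k)}\big(S^{i(k)}_{k-\rho(k)}-W^{i(k)}_{k-\rho(k)}\big).
\end{equation}
We bound the four terms, using $i(k)\le n$ and $\Lambda_i\le H^*$.

For the first term, \eqref{eq:induction} and the Gaussian tail give, for a sufficiently large $c'=c'(N)$,
\[ \E\max_{i\le n}|e_i|^2\le c'\kappa\log n\,\|H^*\|^2+\sum_{i\le n}\E\big(|e_i|^2-c'\kappa\Lambda_{i-1}^2\log n\big)^+\le c\,\kappa\log n\,\|H^*\|^2. \]
The $\omega_i$ are martingale differences with $\sum_i\|\omega_i\|^2\le N\kappa\|H^*\|^2$. By Doob's inequality, the second term has squared norm at most $c\kappa\|H^*\|^2$.

In the third term only blocks with $\tau_i\le n$ occur. By independence and Lemma \ref{lem:block}(ii), its norm is at most
\[ \sum_{i<n}\|K_i\|\,\|\chi_i\mathbf 1_{\{\tau_i\le n\}}\|\le c\|H^*\|. \]
Finally, again by independence, the squared norm of the fourth term is at most
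\[ \sum_{j=0}^k\sum_i\E\big[|K_i|^2\mathbf 1_{\{T_i=k-j\}}\big]\;\E\big[|S^0_j-W^0_j|^2\mathbf 1_{\{\tau_0>j\}}\big]\le2\|H^*\|^2\sum_{j=0}^n\E\big[(|S^0_j|^2+dj)\mathbf 1_{\{\tau_0>j\}}\big]. \]
By Lemma \ref{lem:block}(iii) this is at most $c(\log n)^3\|H^*\|^2$. Since $\kappa\log n\le c(\log n)^3$, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{thm:walk}, Theorem \ref{thm:reg}(ii), and Corollary \ref{cor:master}}\label{sec:proofs}

By Theorem \ref{thm:reg}(i) and \eqref{eq:size} we have $\sup_t\|\Theta_t\|\le cM$ and $\big\|\max_k|\Sigma_{t_k}|\big\|\le cM$. Let $\Pi:=(\Theta,\beta,\Sigma)$, and let $F(t)$ be the supremum of $\sum_i\|\Pi_{s_i}-\Pi_{s_{i-1}}\|^2$ over all partitions of $[0,t]$. By \eqref{eq:2var} and Assumption \ref{hyp}(i),(ii),
\begin{equation}\label{eq:control}
F(T)\le cM^2\qquad\text{and}\qquad\|\Pi_t-\Pi_s\|^2\le F(t)-F(s)\quad\text{for }s\le t.
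\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:reg}(ii)]
In Lemma \ref{lem:consistency} take $\cH_k=\cF_{t_k}$, $\beta'_k=\beta_{t_k}$ and $\Sigma'_k=\Sigma_{t_k}$. By \eqref{eq:control} the integrals in $\cE^2$ add up to at most $hF(T)$. Doob's inequality then gives $\E\max_k|V'_k-V_{t_k}|^2\le cM^2h$, and the lemma yields the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:walk}]
Choose versions of $\beta_{t_k}$ and $\Sigma_{t_k}$ that are Borel functions of $\xi$ and of the path of $B$ up to $t_k$. Apply Proposition \ref{prop:coupling} with $H_k:=\Sigma_{t_k}$, and solve \eqref{eq:FBSDE} and \eqref{eq:scheme} on the resulting space. By item (ii) of the proposition,
\[ \beta'_k:=\beta_{t_{\rho(k)}}\qquad\text{and}\qquad\Sigma'_k:=\Sigma_{t_{\rho(k)}} \]
are $\cH_k$-measurable. Items (i) and (iii) and the estimate \eqref{eq:control} give
\begin{align}
\sum_{k=0}^{n-1}\int_{t_k}^{t_{k+1}}\big(\|\beta'_k-\beta_t\|^2+\|\Sigma'_k-\Sigma_t\|^2\big)dt
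&\le h\sum_{j=0}^{n-1}\bar q_j\sum_{k=j}^{n-1}\big(F(t_{k+1})-F(t_{k-j})\big)\notag\\
&\le hF(T)\sum_{j=0}^{n-1}(j+1)\bar q_j\le cM^2h(\log n)^3.\label{eq:frozenerror}
\end{align}
The process $V'$ of Lemma \ref{lem:consistency} satisfies
\begin{align*}
V'_k-V_{t_k}={}&\sum_{j<k}\int_{t_j}^{t_{j+1}}(\beta'_j-\beta_t)\,dt+\sum_{j<k}\int_{t_j}^{t_{j+1}}(\Sigma'_j-\Sigma_t)\,dB_t\\
&+\sum_{j<k}\Sigma'_j\big(\sqrt h\,\zeta_{j+1}-(B_{t_{j+1}}-B_{t_j})\big).
\end{align*}
By item (i), $B$ remains a Brownian motion when $\rho$ is added to $\cF_0$. So the first two sums are controlled by \eqref{eq:frozenerror} and It\^o's isometry. The third is controlled by item (iv). Altogether $\cE^2\le cM^2h(\log n)^3$. Lemma \ref{lem:consistency} now gives \eqref{eq:walk}. Together with \eqref{eq:control} it also gives
\begin{equation}\label{eq:laws}
\cW_2([X_T],[X^n_n])^2+h\sum_k\cW_2([\Theta_{t_k}],[\Theta^n_k])^2\le cM^2h(\log n)^3.
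\end{equation}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:master}]
Freeze the laws at $[\Theta_t]$ and $[X_T]$, where $[\xi]=\mu$. By Lemma \ref{lem:freeze} and \eqref{eq:control}, the frozen coefficients satisfy Assumption \ref{hyp} with $2L$ in place of $L$ and $c\,(\ell(t)+F(t)+M^2t)$ in place of $\ell(t)$. Let $\hat U^n(x)$ be the value $Y_0$ of the random walk scheme for these coefficients, started at $x$. Theorem \ref{thm:walk} gives
\[ |u(x,\mu)-\hat U^n(x)|\le c\,(M+|x|)\frac{(\log n)^{3/2}}{\sqrt n}. \]
The scheme defining $U^n(y,\nu)$ differs from this one in the initial value and in the frozen laws. We regard the change of the laws as an input in \eqref{eq:perturbed}. By \eqref{eq:laws}, and by Lemma \ref{lem:apriori}(i) applied to an optimal coupling of $\mu$ and $\nu$, this input has norm at most
\[ c\,\big(M(\log n)^{3/2}n^{-1/2}+\cW_2(\mu,\nu)\big). \]
An application of Lemma \ref{lem:apriori}(i) to the frozen coefficients completes the proof.
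\end{proof}

\end{document}
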